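\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\conv}{\mathrm{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Which function spaces admit nontrivial unitary multipliers?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\F$ be a normed space of continuous functions without common zeros on a
connected compactly generated space $X$. Bilokopytov proved that if the
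inclusion of $\F$ into $\Co(X)$ is weakly compact, then only constant
multipliers act on $\F$ as surjective isometries. We replace weak compactness
by the absence of $l^1$-sequences among the point evaluations over compact
sets, or by uniform G\^ateaux smoothness of the norm. If $X$ is Lindel\"of,
locally connected or path-connected, it is enough that $\F$ does not contain
$l^1$; this fails over some connected locally compact spaces. The resulting
conditions on $\F$ and $\F^*$ are optimal in a hereditary sense. The main tool
is Kronecker's approximation theorem.

\medskip
MSC2020 46B20, 46E15, 47B38, 43A46
\end{abstract}

\section{Introduction}

On the space of all continuous functions on a compact set, multiplication by
any continuous unimodular function is a surjective isometry. On many other
function spaces only constants have this property. This article looks for the
reason behind the difference, in the axiomatic setting of Bilokopytov
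\cite{b1}.\medskip

We begin with the terminology. Let $X$ be a Hausdorff space (the \emph{phase
space}), and give the space $\Co(X)$ of continuous complex functions the
compact-open topology. A \emph{normed space of continuous functions} (NSCF)
over $X$ is a subspace $\F\subset\Co(X)$, normed so that the restriction
operator $R_K:\F\to\Co(K)$ is bounded for each compact $K\subset X$. We write
$x_\F$ or $\kappa_\F(x)$ for the functional $f\mapsto f(x)$. The space $\F$ is
\emph{$1$-independent} if its elements have no common zero, and
\emph{(weakly) compactly embedded} if its inclusion into $\Co(X)$ is a (weakly)
compact operator. A \emph{multiplier} of $\F$ is a function $\omega$ for which
the \emph{multiplication operator} (MO) $M_\omega f=\omega f$ acts boundedly on
$\F$. A \emph{unitary} is a surjective linear isometry. We call $\F$
\emph{rigid} if all of its unitary MO's are scalar.\medskip

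The main theorem of \cite{b1} (Theorem 3.9 there) concerns a $1$-independent
NSCF over a connected compactly generated space. It asserts rigidity when $\F$
is compactly embedded, and when $\F$ is weakly compactly embedded and satisfies
an additional assumption of near strict convexity. The proof rests on Birkhoff
orthogonality. The convexity assumptions were removed in
\cite[Theorem 2.5]{b2}, where a fixed point argument gives a maximum modulus
principle: a nonconstant multiplier of a $1$-independent weakly compactly
embedded NSCF over a connected space satisfies $|\omega(x)|<\|M_\omega\|$ for
all $x$. This covers all reflexive spaces, and it is the most general rigidity
criterion known to us.

The maximum modulus principle already fails for a quasi-reflexive space
(Example \ref{james}). We show that rigidity nevertheless extends much further,
and that its limit is marked by the appearance of $l^1$. A $1$-independent NSCF
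$\F$ over a connected compactly generated space is rigid as soon as
$\kappa_\F(K)$ contains no $l^1$-sequence for any compact $K$. This includes
all weakly compactly embedded spaces, and also all spaces whose duals do not
contain $l^1$, however they are embedded. Over the usual phase spaces it
suffices that $\F$ itself does not contain $l^1$, or even that the operators
$R_K$ do not fix a copy of it. The step from reflexive spaces to spaces without
$l^1$ has a counterpart in topological dynamics (see \cite{gm}). Our results
are also related to the work of Jamison \cite{jamison} and Ransford
\cite{ransford} on unimodular eigenvalues, but the eigenvectors here lie in
$\F^*$, which need not be separable.\medskip

The article is arranged as follows. Section 2 contains two approximation lemmas
of Kronecker type. In Section 3 we prove the main result (Theorem \ref{main})
and derive versions of it for weighted composition operators and for
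multipliers with unbounded powers. Section 4 gives an interpretation for
abstract normed spaces and shows that the hypotheses are sharp (Theorem
\ref{sharp} and Examples \ref{exotic} and \ref{smooth}).\medskip

\textbf{Some notations and conventions.} Scalars are complex, phase spaces are
Hausdorff, $\T$ is the unit circle, and $\N=\{1,2,\dots\}$. Finite sets count
as countable. A \emph{Cantor set} is a homeomorphic copy of $\{0,1\}^\N$. A
space is \emph{compactly generated} if a set is closed whenever its traces on
all compact sets are closed. An operator $T$ is \emph{power bounded} if
$\sup_{n\ge0}\|T^n\|<\infty$.

\section{Preliminaries}

Let $\omega$ be a multiplier of a $1$-independent NSCF $\F$. Locally
$\omega=(M_\omega f)/f$, so $\omega$ is continuous. Moreover
$M_\omega^*x_\F=\omega(x)x_\F$. Hence, if $M_\omega$ is unitary, then it is
power bounded and $\omega$ takes values in $\T$.

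A bounded sequence $(e_k)$ in a normed space $E$ is an \emph{$l^1$-sequence} if
there is $c>0$ such that $\|\sum a_ke_k\|\ge c\sum|a_k|$ for all finitely
supported scalar sequences $(a_k)$. If there is such a sequence, $E$
\emph{contains $l^1$}. An operator \emph{fixes $l^1$} if it maps some bounded
sequence to an $l^1$-sequence. An $l^1$-sequence has no weakly Cauchy
subsequence. Conversely, by Rosenthal's theorem (\cite{rosenthal}, and
\cite{dor} for complex scalars), if $E$ does not contain $l^1$, then every
bounded sequence in $E$ has a weakly Cauchy subsequence.

\begin{remark}\label{perm}
The absence of $l^1$ passes to subspaces. It passes to quotients, since a
bounded lifting of an $l^1$-sequence is an $l^1$-sequence. It also passes from
a Banach space $E$ to $l^2(\Gamma,E)$, for any set $\Gamma$. Indeed, a bounded
sequence there is supported on a countable set, and so has a subsequence which
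is weakly Cauchy in each coordinate. This subsequence is weakly Cauchy, because
the finitely supported elements are dense in $l^2(\Gamma,E^*)$.
\qed\end{remark}

The space $E$ is \emph{uniformly G\^ateaux smooth} if for every $f\in E$
$$\sup_{\|g\|=1}\bigl(\|g+tf\|+\|g-tf\|-2\bigr)=o(t),\qquad t\to0^+.$$
Every separable Banach space has an equivalent norm of this kind (see
\cite[II.6]{dgz}).\medskip

The next two lemmas adapt classical constructions of thin sets. We prove them
in the forms that will be needed. The first is the usual lacunarity argument
for $\varepsilon$-Kronecker sets (see \cite{gh}).

\begin{lemma}\label{seq}
Every infinite set $\Lambda\subset\T$ contains a sequence $(\lambda_k)$ with
the following property: for any $m\in\N$ and $\zeta_1,\dots,\zeta_m\in\T$ there
are $\alpha\in\T$ and an integer $n\ge0$ such that
$|\alpha\lambda_k^n-\zeta_k|\le2^{-k}$, for all $k\le m$.
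\end{lemma}
\begin{proof}
Let $\lambda$ be an accumulation point of $\Lambda$. Choose inductively
$\lambda_k=\lambda e^{it_k}\in\Lambda$, with real $t_k\ne0$ so small that
$$|t_k|\Bigl(1+\sum_{j<k}\frac{2\pi}{|t_j|}\Bigr)\le2^{-k}.$$
Given $\zeta_1,\dots,\zeta_m$, choose integers $n_m,n_{m-1},\dots,n_1$, in this
order, so that
$$0\le n_k\le\frac{2\pi}{|t_k|}\quad\text{and}\quad
\bigl|e^{i(n_k+\dots+n_m)t_k}-\zeta_k\bigr|\le|t_k|.$$
This is possible because, as $n_k$ runs over its range, the exponential goes
around the circle in steps of length $|t_k|$. For $n=n_1+\dots+n_m$ and
$\alpha=\lambda^{-n}$ we obtain
$|\alpha\lambda_k^n-\zeta_k|=|e^{int_k}-\zeta_k|
\le|t_k|+|t_k|\sum_{j<k}n_j\le2^{-k}$.
\end{proof}

Points $\lambda_1,\dots,\lambda_m\in\T$ are \emph{independent} if
$\prod\lambda_j^{k_j}=1$, with $k_j\in\Z$, only when all $k_j$ vanish.
Kronecker's theorem states that in this case
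$\{(\lambda_1^n,\dots,\lambda_m^n):n\in\N\}$ is dense in $\T^m$. The second
lemma follows the construction of perfect Kronecker sets in \cite[5.2]{rudin}.

\begin{lemma}\label{cantor}
Let $Z$ be a Polish space and let $\omega:Z\to\T$ be continuous, with
uncountable range. Then there is a Cantor set $P\subset Z$ such that
$\{\omega^n|_P:n\in\N\}$ is uniformly dense in $\Co(P,\T)$. In particular,
$\omega$ is injective on $P$.
\end{lemma}
\begin{proof}
By second countability, the union of all open sets with countable image has
countable image. After removing it we may assume that $\omega(U)$ is
uncountable for every nonempty open $U\subset Z$. Fix a complete metric on $Z$
and put $U_\varnothing=Z$. For $m\in\N$ we construct nonempty open sets $U_s$,
$s\in\{0,1\}^m$, such that:
\begin{itemize}
\item the sets $\overline{U_s}$ are disjoint, have diameter at most $1/m$, and
$\overline{U_s}\subset U_{s'}$, where $s'$ is $s$ without its last term;
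\item for any choice of $\zeta_s\in\T$ there is $n\in\N$ such that
$|\omega^n-\zeta_s|\le1/m$ on $U_s$, for all $s\in\{0,1\}^m$.
\end{itemize}
Suppose that level $m-1$ is constructed. Pick points $x_s\in U_{s'}$, one at a
time, so that the values $\omega(x_s)$ are independent; each choice has to
avoid only countably many values. By Kronecker's theorem and compactness, there
is a finite $D\subset\N$ such that the vectors $(\omega(x_s)^n)_s$, $n\in D$,
form a $\frac1{2m}$-net in $\T^{2^m}$ for the maximum metric. Take for $U_s$
balls centered at $x_s$, so small that the first requirement holds and
$|\omega^n-\omega(x_s)^n|\le\frac1{2m}$ on $U_s$, for $n\in D$.

By the first requirement, $P=\bigcap_m\bigcup_{s\in\{0,1\}^m}U_s$ is a Cantor
set which meets every $U_s$. Given $u\in\Co(P,\T)$, apply the second
requirement with $\zeta_s\in u(P\cap U_s)$. Since $u$ is uniformly continuous,
the resulting powers of $\omega$ converge to $u$ uniformly on $P$ as
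$m\to\infty$.
\end{proof}

\begin{corollary}\label{sidon}
If $\Lambda\subset\T$ is uncountable, there are $n_k\in\N$ such that
$\sup_{z\in\Lambda}|\sum a_kz^{n_k}|\ge\frac12\sum|a_k|$ for all finitely
supported $(a_k)$.
\end{corollary}
\begin{proof}
We may assume that $\Lambda$ is closed. Apply Lemma \ref{cantor} to
$\omega(z)=z$ on $\Lambda$. The Cantor set $P$ admits a continuous surjection
$(u_k)_{k\in\N}$ onto the compact metrizable space $\T^\N$. Choose $n_k$ with
$|z^{n_k}-u_k(z)|\le\frac12$ on $P$, and evaluate the sum at a point where
$a_ku_k(z)=|a_k|$ for all $k$.
\end{proof}

\section{Unitary MO's}

Two examples indicate what can be expected.

\begin{example}\label{wiener}
The Wiener algebra consists of the functions $f(z)=\sum_{n\in\Z}a_nz^n$ on $\T$
with $\|f\|=\sum|a_n|<\infty$. It is a $1$-independent NSCF isometric to $l^1$.
It is not rigid, since $M_z$ is unitary.
\qed\end{example}

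\begin{example}\label{james}
Let $\F$ consist of the functions $f(t)=\sum_{n\ge0}a_nt^n$ on $[0,1]$ with
$$\|f\|^2=\sup\sum_j\Bigl|\sum_{n\in I_j}a_n\Bigr|^2<\infty,$$
where the supremum is over finite families of disjoint finite intervals $I_j$.
The series $\sum a_n$ then converges, and Abel summation shows that $f$ is
continuous with $|f|\le\|f\|$. Thus $\F$ is a $1$-independent NSCF. It is
isomorphic to the quasi-reflexive space of James \cite{james1}, so $\F^{**}$ is
separable and $\F^*$ does not contain $l^1$.

The bounded sequence $(t^n)$ has a discontinuous pointwise limit, so $\F$ is
not weakly compactly embedded. For $\omega(t)=t$ the operator $M_\omega$ is an
isometry and $\omega(1)=\|M_\omega\|$. Hence the maximum modulus principle of
\cite{b2} fails for $\F$.
\qed\end{example}

In the second example the multiplier reaches the unit circle, but takes only
one value there. The substitute for the maximum modulus principle is that a
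power bounded multiplier cannot take \emph{many} unimodular values without
producing $l^1$. We treat infinitely many and uncountably many values in turn.

\begin{proposition}\label{infinite}
Let $\F$ be a $1$-independent NSCF over $X$ and let $M_\omega$ be power bounded
on $\F$. Assume that $\omega(K)\cap\T$ is infinite, for some compact
$K\subset X$. Then:
\begin{itemize}
\item[(i)] $\kappa_\F(K)$ contains an $l^1$-sequence;
\item[(ii)] if $\|M_\omega\|\le1$, then $\F$ is not uniformly G\^ateaux smooth.
\end{itemize}
\end{proposition}
\begin{proof}
Finitely many of the open sets $\{|f|>1\}$, $f\in\F$, cover $K$. Hence there
are $f\in\F$ and $x_k\in K$ such that $|f(x_k)|>1$ and $\lambda_k=\omega(x_k)$
is a sequence as in Lemma \ref{seq}. Put $\nu_k=\kappa_\F(x_k)/f(x_k)$. Then
$$\langle f,\nu_k\rangle=1,\qquad M_\omega^*\nu_k=\lambda_k\nu_k,\qquad
\|\nu_k\|\le\|R_K\|.$$

(i): Let $C=\sup_{n\ge0}\|M_\omega^n\|$. Given $a_1,\dots,a_m\in\C$, choose
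$\zeta_k\in\T$ with $a_k\zeta_k=|a_k|$, and take $\alpha$ and $n$ from the
lemma. Then
$$C\|f\|\,\Bigl\|\sum a_k\nu_k\Bigr\|
\ge\Bigl|\Bigl\langle\alpha\omega^nf,\sum a_k\nu_k\Bigr\rangle\Bigr|
=\Bigl|\sum a_k\alpha\lambda_k^n\Bigr|\ge\frac12\sum|a_k|.$$
As $|f(x_k)|>1$, the bounded sequence $\kappa_\F(x_k)=f(x_k)\nu_k$ satisfies
the same lower estimate.\medskip

(ii): We first stabilize the norms of convex blocks, in the manner of James's
distortion theorem \cite{james2}. The numbers
$r_N=\inf\{\|\nu\|:\nu\in\conv\{\nu_k:k\ge N\}\}$ lie between $1/\|f\|$ and
$\|R_K\|$, and increase to a limit $r>0$. Fix $\varepsilon>0$, and then $N$
such that $r_N>r-\varepsilon$ and $2^{-N}\|R_K\|<\varepsilon$. Choose
successively two convex combinations
$$\mu=\sum_{N\le k<L}a_k\nu_k,\qquad\mu'=\sum_{L\le k\le m}a_k\nu_k,$$
both of norm less than $r+\varepsilon$. Apply the lemma with $\zeta_k=1$ for
$k<L$ and $\zeta_k=-1$ for $L\le k\le m$. We get $\alpha$ and $n$ with
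$\|\alpha(M_\omega^*)^n(\mu-\mu')-(\mu+\mu')\|\le2\varepsilon$. Since
$M_\omega^*$ is a contraction,
$$\|\mu-\mu'\|\ge\|\mu+\mu'\|-2\varepsilon\ge2r_N-2\varepsilon
>2r-4\varepsilon.$$
Take $g\in\F$ with $\|g\|=1$ and
$\mathrm{Re}\langle g,\mu-\mu'\rangle>2r-4\varepsilon$. As
$\langle f,\mu\rangle=\langle f,\mu'\rangle=1$, for $t>0$ we have
$$(r+\varepsilon)\bigl(\|g+tf\|+\|g-tf\|\bigr)
\ge\mathrm{Re}\langle g+tf,\mu\rangle-\mathrm{Re}\langle g-tf,\mu'\rangle
>2r-4\varepsilon+2t.$$
Neither $f$ nor $r$ depends on $\varepsilon$. Letting $\varepsilon\to0$ we
obtain
$$\sup_{\|g\|=1}\bigl(\|g+tf\|+\|g-tf\|-2\bigr)\ge\frac{2t}{r},$$
for every $t>0$. Thus $\F$ is not uniformly G\^ateaux smooth.
\end{proof}

For $f\in\F$ and $m\in\N$ put $S(f,m)=\{x\in X:\|x_\F\|\le m|f(x)|\}$. If $\F$
is $1$-independent, the union of these sets over $m$ is $\{f\ne0\}$. Evaluating
$p(\omega)f$ at a point of $S(f,m)$ gives
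\begin{equation}\label{poly}
|p(z)|\le m\|p(\omega)f\|,\qquad z\in\overline{\omega(S(f,m))},
\end{equation}
for every multiplier $\omega$ and every polynomial $p$.

\begin{proposition}\label{uncount}
Let $\F$ be a $1$-independent NSCF over $X$ and let $M_\omega$ be power bounded
on $\F$.
\begin{itemize}
\item[(i)] If $\omega(\{f\ne0\})\cap\T$ is uncountable for some $f\in\F$, then
$\F$ contains $l^1$.
\item[(ii)] If $K\subset X$ is compact and $\omega(K)\cap\T$ is uncountable,
then $R_K$ fixes $l^1$.
\item[(iii)] If $X$ is Polish, $\F$ is complete and $\omega(X)\cap\T$ is
uncountable, then $R_P\F=\Co(P)$, for some Cantor set $P\subset X$.
\end{itemize}
\end{proposition}
\begin{proof}
(i): For some $m$ the set $\Lambda=\omega(S(f,m))\cap\T$ is uncountable. Take
$(n_k)$ from Corollary \ref{sidon}. The sequence $(\omega^{n_k}f)$ is bounded,
and \eqref{poly} gives $\|\sum a_k\omega^{n_k}f\|\ge\frac1{2m}\sum|a_k|$.

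(ii): By compactness there is $f\in\F$ such that
$\Lambda=\omega(K\cap\{|f|>1\})\cap\T$ is uncountable. With $(n_k)$ from
Corollary \ref{sidon}, the sequence $(\omega^{n_k}f)$ is bounded in $\F$, and
$\sup_K|\sum a_k\omega^{n_k}f|\ge\frac12\sum|a_k|$.

(iii): Countably many of the sets $\{|f|>1\}$ cover $X$. Hence there is
$f\in\F$ such that $\omega$ has uncountable range on the closed set
$Z=\{|f|\ge1\}\cap\{|\omega|=1\}$. Let $P\subset Z$ be given by Lemma
\ref{cantor}. Let $B$ be a ball of $\F$, centered at $0$, which contains all
$\omega^nf$. The convex set $\overline{R_PB}$ contains $uf|_P$, for every
$u\in\Co(P,\T)$.

A locally constant function of modulus at most $1$ on $P$ is the average of two
locally constant unimodular functions, and such functions are dense in the unit
ball of $\Co(P)$. So $\overline{R_PB}$ contains $vf|_P$ whenever
$\|v\|_\infty\le1$. As $|f|\ge1$ on $P$, it contains the unit ball of $\Co(P)$.
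Since $\F$ is complete, the iteration from the proof of the Open Mapping
theorem shows that $R_P$ is onto.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
Let $\F$ be a $1$-independent NSCF over a connected space $X$. Let
$\omega:X\to\T$ be such that $M_\omega$ is power bounded on $\F$. Each of the
following conditions implies that $\omega$ is constant:
\begin{itemize}
\item[(i)] $X$ is compactly generated, and $\kappa_\F(K)$ contains no
$l^1$-sequence, for every compact $K\subset X$;
\item[(ii)] $X$ is compactly generated, $\F$ is uniformly G\^ateaux smooth, and
$\|M_\omega\|\le1$;
\item[(iii)] $\F$ does not contain $l^1$, and either $X$ is Lindel\"of, locally
connected or path-connected, or some sequence in $\F$ has no common zero;
\item[(iv)] none of the operators $R_K$ fixes $l^1$, and $X$ is
$\sigma$-compact, Polish or path-connected;
\item[(v)] $X$ is Polish, $\F$ is complete, and $R_P\F\ne\Co(P)$ for every
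Cantor set $P\subset X$.
\end{itemize}
In particular, $\F$ is rigid under each of these five sets of assumptions on
$X$ and $\F$.
\end{theorem}
\begin{proof}
If (i) or (ii) holds, then by Proposition \ref{infinite} the continuous
function $\omega$ takes finitely many values on every compact set. Hence every
union of level sets of $\omega$ has closed traces on compact sets, and so is
closed. Thus the level sets are clopen, and $\omega$ is constant.

Assume (iii), and suppose that $\omega$ is not constant. Then there is a
connected $Y\subset X$, covered by countably many sets $\{f\ne0\}$ with
$f\in\F$, on which $\omega$ is not constant. Indeed, if $X$ is Lindel\"of, or
some sequence in $\F$ has no common zero, take $Y=X$. If $X$ is path-connected,
take the image of a suitable path. If $X$ is locally connected, take a small
connected neighborhood of a point at which $\omega$ is not locally constant. By
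part (i) of Proposition \ref{uncount} the connected set $\omega(Y)$ is
countable, and so is a single point. This is a contradiction.

If (iv) holds, then by part (ii) of Proposition \ref{uncount} the set
$\omega(K)$ is countable for every compact $K$. So $\omega$ is constant on
every connected $\sigma$-compact set, which settles the $\sigma$-compact and
path-connected cases. If $X$ is Polish and $\omega$ is not constant, then
$\omega(X)$ is uncountable. Lemma \ref{cantor} then yields a compact set with
uncountable image, a contradiction.

Finally, if (v) holds, then the connected set $\omega(X)$ is countable by part
(iii) of Proposition \ref{uncount}.
\end{proof}

\begin{remark}
If $\F$ is weakly compactly embedded, then $\kappa_\F$ is weakly continuous
\cite[Theorem 2.1]{b1}. So $\kappa_\F(K)$ is weakly compact and contains no
$l^1$-sequence. Hence condition (i) alone contains all four cases of
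\cite[Theorem 3.9]{b1}, as well as the rigidity that follows from
\cite[Theorem 2.5]{b2} over compactly generated spaces. Over such spaces it
also holds whenever $\F^*$ does not contain $l^1$, so by Example \ref{james} it
is strictly more general.

Condition (iii) applies to isomorphic copies of subspaces of $c_0$, to Asplund
spaces, and to the James tree space. It asks nothing of $X$ beyond
connectedness if $\F$ is separable or contains the constants. Condition (ii) is
of a different kind, since it is met by suitable renormings of $\Co[0,1]$ and
of the Wiener algebra.
\qed\end{remark}

\begin{remark}
The phase spaces in \cite{b2} need not be compactly generated. They can be
included by combining (i) with the mean ergodic argument from that paper. Let
$\mathcal A$ consist of the compact sets $K$ for which $\kappa_\F(K)$ contains
no $l^1$-sequence, together with all sets on which $\kappa_\F$ is weakly
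continuous. In place of (i) it is enough to assume that a subset of $X$ is
closed whenever its trace on each $A\in\mathcal A$ is closed in $A$. For weakly
compactly embedded $\F$ this is automatic, since $X\in\mathcal A$.

Indeed, we only have to check that $\omega$ is locally constant on a set $A$ of
the second kind. Let $x\in A$, $\lambda=\omega(x)$ and $f(x)\ne0$. Let
$g\in\F^{**}$ be a weak* cluster point of the means
$\frac1n\sum_{k=1}^n(\omega/\lambda)^kf$. The function
$y\mapsto\langle y_\F,g\rangle$ is continuous on $A$, equals $f$ where
$\omega=\lambda$, and vanishes elsewhere. So $\omega=\lambda$ near $x$ in $A$.
\qed\end{remark}

\begin{example}
Let $\F$ be a complete $1$-independent NSCF over $[0,1]$, with any norm, whose
elements have bounded variation. By the Closed Graph theorem a bounded sequence
in $\F$ has uniformly bounded variation. By Helly's selection theorem it has a
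pointwise convergent subsequence, which is weakly Cauchy in $\Co[0,1]$. So (iv)
holds and $\F$ is rigid. Such a space may contain $l^1$ and fail to be weakly
compactly embedded over every subinterval, as $W^{1,1}[0,1]$ does.
\qed\end{example}

The theorem carries over to weighted composition operators
$W_{\Phi,\omega}f=\omega\cdot(f\circ\Phi)$, extending
\cite[Proposition 3.14]{b1}. For a closed $Z\subset X$ let $\F|_Z$ be the space
of restrictions to $Z$, with the quotient norm. It is a NSCF over $Z$. Its dual
embeds isometrically into $\F^*$, so it inherits condition (i) from $\F$.

\begin{proposition}
Let $\F$ be a $1$-independent NSCF over $X$. Let $\Phi:Y\to X$ be such that
$Z=\overline{\Phi(Y)}$ is connected, and assume that $Z$ and $\F|_Z$ are as in
one of the conditions of Theorem \ref{main}. If
$\omega,\upsilon:Y\to\C\setminus\{0\}$ and
$W_{\Phi,\omega}=W_{\Phi,\upsilon}S$ for a unitary $S$ on $\F$, then
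$\omega=\lambda\upsilon$, for some $\lambda\in\T$.
\end{proposition}
\begin{proof}
We have $(Sf)\circ\Phi=\frac\omega\upsilon\cdot(f\circ\Phi)$. Hence
$g\,Sf=f\,Sg$ on $\Phi(Y)$, and so on $Z$, for all $f,g\in\F$. By
$1$-independence there is $\eta:Z\to\C$ such that $Sf=\eta f$ on $Z$ for every
$f$, and $\eta\circ\Phi=\omega/\upsilon$. From $S^*z_\F=\eta(z)z_\F$ we get
$|\eta|\equiv1$. Since $M_\eta$ is a contraction on $\F|_Z$, Theorem \ref{main}
shows that $\eta$ is constant.
\end{proof}

We close the section by noting that under (iii) one bounded subsequence of
powers is enough. Compare \cite{ransford}, where the growth of powers is
deduced from the size of the unimodular point spectrum.

\begin{proposition}
Let $\F$ be a $1$-independent NSCF over a connected space $X$, satisfying
condition (iii) of Theorem \ref{main}. Then $\|M_\omega^n\|\to\infty$, for
every nonconstant multiplier $\omega:X\to\T$.
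\end{proposition}
\begin{proof}
Take $Y$ as in the proof of the theorem. The set $\omega(Y)$ contains an arc
and is covered by countably many sets $\omega(S(f,m))$. By Baire's theorem the
closure of one of them contains an arc $I$. By \eqref{poly}, for $z\in I$ the
map $p(\omega)f\mapsto p(z)$ is well defined and extends to an element of
$\F^*$.

Suppose that $\|M_\omega^{n_k}\|$ is bounded, where $n_k\to\infty$. By
Rosenthal's theorem we may assume that $(\omega^{n_k}f)$ is weakly Cauchy. Then
$z^{n_k}$ converges pointwise on $I$ to a unimodular function $h$. The
integrals $\int_Iz^{n_k}\overline{h(z)}\,|dz|$ tend to the length of $I$ by
dominated convergence, and to $0$ by the Riemann--Lebesgue lemma. This is a
contradiction.
\end{proof}

\section{More on the role of \texorpdfstring{$l^1$}{l1} and of smoothness}

We start with a consequence for abstract normed spaces. Jamison \cite{jamison}
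proved that a power bounded operator on a separable Banach space has only
countably many unimodular eigenvalues. Applied to an adjoint, this requires a
separable dual. That assumption can be weakened, although by Example
\ref{wiener} it cannot be dropped.

\begin{theorem}
Let $E$ be a separable normed space which does not contain $l^1$. If $T$ is
power bounded on $E$, then $T^*$ has only countably many unimodular
eigenvalues.
\end{theorem}
\begin{proof}
Let $X$ be the set of these eigenvalues, with the discrete topology, and choose
an eigenvector $\nu_\lambda$ for each $\lambda\in X$. The functions
$\lambda\mapsto\langle e,\nu_\lambda\rangle$, $e\in E$, with the quotient norm,
form a separable $1$-independent NSCF $\F$ which does not contain $l^1$. The
operator $T$ induces on $\F$ the power bounded MO with symbol
$\omega(\lambda)=\lambda$. A dense sequence in $\F$ has no common zero, so $X$
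is countable by part (i) of Proposition \ref{uncount}.
\end{proof}

We now turn to sharpness. Conditions (iii) and (iv) of Theorem \ref{main} ask
for more than a connected compactly generated phase space. The next example
shows that this cannot be avoided.

\begin{example}\label{exotic}
\emph{There is a connected locally compact space $X$ and a non-rigid
$1$-independent NSCF over $X$ which is isomorphic to $l^2(\Gamma,c_0)$, and so
does not contain $l^1$. The same holds with ``metrizable'' in place of
``locally compact''.}\medskip

\emph{The phase space.} Let $\overline\N=\N\cup\{\infty\}$ be the one-point
compactification of $\N$, and let $\Gamma=\Co(\overline\N,\T)$ be the set of
convergent sequences in $\T$. Consider the closed subset
$$G=\bigl(\{\infty\}\times[0,\infty)\bigr)\cup
\bigcup_{k\in\N}\bigl(\{k\}\times[1,k+1]\bigr)$$
of $\overline\N\times[0,\infty)$. The points $p_\infty=(\infty,0)$ and
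$p_k=(k,k+1)$, $k\in\N$, form a closed discrete subset of $G$. Let
$B=[0,1]^{\Gamma\times\overline\N}\setminus\{0\}$. This set is convex and
locally compact, and the unit vectors $e_{\gamma,k}$ form a closed discrete
subset of it.

Take the topological sum of copies $G_\gamma$ of $G$, $\gamma\in\Gamma$, and
copies $B_\lambda$ of $B$, $\lambda\in\T$. Obtain $X$ by identifying
$p_k\in G_\gamma$ with $e_{\gamma,k}\in B_{\gamma(k)}$, for all
$\gamma\in\Gamma$ and $k\in\overline\N$. Only points of a closed discrete set
are identified, and they are identified in pairs. So the quotient map is closed
and has finite fibers, and in particular is perfect. Perfect maps preserve the
Hausdorff property, local compactness and metrizability (see
\cite[3.7 and 4.4]{engelking}). Thus $X$ is locally compact. To get a
metrizable $X$, use $B=l^2(\Gamma\times\overline\N)$ instead.

Define a continuous surjection $\omega:X\to\T$ by $\omega=\lambda$ on
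$B_\lambda$ and $\omega(k,s)=\gamma(k)$ on $G_\gamma$. The level set
$\omega^{-1}(\lambda)$ is $B_\lambda$ with segments and rays attached, and so
it is connected. Hence a clopen $W\subset X$ has the form
$\omega^{-1}(\Lambda)$. Suppose that $\gamma\in\Gamma$ and
$\gamma(k)\in\Lambda$ for all $k\in\N$. The points $(k,1)\in G_\gamma$ lie in
$W$ and converge to $(\infty,1)$, so $\gamma(\infty)\in\Lambda$. Thus $\Lambda$
is closed, and for the same reason so is its complement. As $\T$ is connected,
$X$ is connected.\medskip

\emph{The function space.} For $j\in\N$ let
$V_{\gamma,j}=\{j,j+1,\dots,\infty\}\times\{j\}\subset G_\gamma$. Prescribe a
constant $b_\lambda$ on each $B_\lambda$ and a continuous function
$f_{\gamma,j}$ on each $V_{\gamma,j}$. Extend these data affinely over every
segment $\{k\}\times[j,j+1]$, $j=0,1,\dots$, contained in $G_\gamma$. The
resulting function $f$ is continuous on each of the sets
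$$\{\infty\}\times[0,1],\qquad\{j\}\times[j,j+1],\qquad
\{j+1,\dots,\infty\}\times[j,j+1]\qquad(j\in\N).$$
These form a locally finite closed cover of $G_\gamma$, so $f\in\Co(X)$. Let
$\F$ consist of all such $f$ with
$$\|f\|^2=\sum_{\lambda\in\T}|b_\lambda|^2+
\sum_{\gamma\in\Gamma,\,j\in\N}\|f_{\gamma,j}\|_\infty^2<\infty.$$
Then $|f|\le\|f\|$, and $\F$ is a $1$-independent NSCF. The sets $\T$, $\Gamma$
and $\Gamma\times\N$ have the same cardinality, and
$\C\oplus\Co(\overline\N)$ is isomorphic to $c_0$. So $\F$ is isomorphic to
$l^2(\Gamma,c_0)$, which does not contain $l^1$ by Remark \ref{perm}. Finally,
$\omega$ is continuous, unimodular, and constant on each $B_\lambda$ and on
each of the segments. Therefore $M_\omega$ is an isometry of $\F$ with inverse
$M_{\overline\omega}$.
\qed\end{example}

An individual rigid space may contain $l^1$, as $W^{1,1}[0,1]$ shows. In
hereditary form, however, both of our isomorphic conditions are necessary.

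\begin{theorem}\label{sharp}
Let $E$ be a Banach space.
\begin{itemize}
\item[(i)] $E$ does not contain $l^1$ if and only if every $1$-independent NSCF
over $\T$ which is isomorphic to a subspace of $E$ is rigid.
\item[(ii)] $E^*$ does not contain $l^1$ if and only if every $1$-independent
NSCF over a connected locally compact space which is isomorphic to a quotient
of a closed subspace of some $l^2(\Gamma,E)$ is rigid.
\end{itemize}
In (ii) ``locally compact'' may be replaced by ``metrizable'' or by ``compactly
generated''.
\end{theorem}
\begin{proof}
Part (i) follows from condition (iii) of Theorem \ref{main} and Example
\ref{wiener}.

(ii): Assume that $E^*$ does not contain $l^1$. If $\F$ is as in the statement,
then $\F^*$ is isomorphic to a subspace of a quotient of $l^2(\Gamma,E^*)$. By
Remark \ref{perm} it does not contain $l^1$, so condition (i) of Theorem
\ref{main} applies.

Assume now that $E^*$ contains an $l^1$-sequence. We recall an argument of
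Johnson and Rosenthal \cite{jr}. Restrict the sequence to a closed separable
subspace $E_0\subset E$ that norms its span, and pass to a weak* convergent
subsequence $(\nu_k)$. Then $\mu_k=\nu_{2k}-\nu_{2k-1}$ is a weak* null
$l^1$-sequence in $E_0^*$. The operator $e\mapsto(\langle e,\mu_k\rangle)_k$
maps $E_0$ into $c_0$, and it is onto because its adjoint is bounded from
below. Hence $l^2(\Gamma,c_0)$ is isomorphic to a quotient of
$l^2(\Gamma,E_0)$, and Example \ref{exotic} provides a non-rigid NSCF.
\end{proof}

\begin{remark}
The phase spaces admissible in condition (iv) of Theorem \ref{main} can be
described exactly. They are the spaces on which every continuous
$\omega:X\to\T$ that maps compact sets to countable sets is constant.
Sufficiency follows from part (ii) of Proposition \ref{uncount}. Conversely,
given a nonconstant $\omega$ of this kind, the space
$\{g\circ\omega:g\in\Co(\T)\}$ with the supremum norm is $1$-independent and
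not rigid. The range of each $R_K$ embeds isometrically into $\Co(\omega(K))$,
which has a separable dual, so no $R_K$ fixes $l^1$.
\qed\end{remark}

Our last example shows that uniformity is essential in condition (ii) of
Theorem \ref{main}. It also shows that strict convexity alone does not give
rigidity (cf.\ \cite[Remark 3.11]{b1}). Strictly convex dual lattice norms on
spaces of measures are known to exist in much greater generality (see
\cite{smith}).

\begin{example}\label{smooth}
For a complex measure $\mu$ on $[0,1]$ let $q_n(\mu)=\int t^n\,d|\mu|$ and
$q(\mu)^2=\sum_{n\ge0}2^{-n}q_n(\mu)^2$. Each $q_n$ is a weak* lower
semicontinuous seminorm, and $\|\mu\|\le q(\mu)\le\sqrt2\|\mu\|$. So $q$ is
dual to an equivalent norm $\|\cdot\|_0$ on $\Co[0,1]$.

If $q(\mu)=q(\nu)=q(\frac{\mu+\nu}2)$, then by convexity the same equalities
hold for each $q_n$. By the Weierstrass theorem
$|\mu|=|\nu|=|\frac{\mu+\nu}2|$. The densities of $\mu$ and $\nu$ with respect
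to this measure are unimodular, and so is their average, whence $\mu=\nu$. Thus
$q$ is strictly convex, and so $\|\cdot\|_0$ is G\^ateaux smooth.

It follows that the equivalent norm $\|f\|=\|f\|_0+\|f\|_{L^2}$ on $\Co[0,1]$
is both G\^ateaux smooth and strictly convex. Since $q(\mu)$ depends only on
$|\mu|$, the operator $M_\omega$ is unitary in this norm for every continuous
$\omega:[0,1]\to\T$.
\qed\end{example}

\end{document}
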